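# Exact topology of configuration space networks at arbitrary saving time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The configuration space network (CSN) of a trajectory records which configurations were saved consecutively. Its topology has been estimated analytically for uncorrelated sampling, while its dependence on the saving time $\tau$ has been known from simulations. Here the limiting degrees, neighbor connectivities and clustering coefficients are derived at every $\tau$, for Langevin dynamics in any smooth confining landscape of bounded curvature. At fixed mean link weight, every such landscape is proved to pass from assortative to disassortative mixing, and every quadratic well does so exactly once. For a long run in a two-dimensional well of stiffness $\omega$, the assortativity coefficient is $(3e^{-2\omega\tau}-1)/2$. At a fixed number of snapshots, a high-dimensional well can change its mixing pattern at least three times.

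## I. INTRODUCTION

Networks are a standard way to summarize the exploration of an energy landscape. They have been used for the minima of atomic clusters and glasses [3,4] and for the conformations visited by a folding peptide [2]. In the latter case the network depends on how often the trajectory is saved. Its topology can only be interpreted once this dependence is understood.

Gfeller, De Los Rios, Morton de Lachapelle, Caldarelli and Rao [1] estimated the degree distribution $P(k)$, the average neighbor connectivity $K_{nn}(k)$ and the clustering coefficient $C(k)$ for a two-dimensional quadratic well. Their calculation takes successive snapshots to be independent and truncates the link probability at first order. Their simulations also revealed a change from assortative to disassortative mixing as the saving time grows, which lies outside the reach of that calculation.

Much more is known about the uncorrelated case, where the link probability depends on a product of node weights [5–7]. The merging of repeated links is known to produce disassortativity [8] and a decreasing clustering coefficient [9]. Janson [10] obtained graph limits when links are drawn independently from a fixed distribution. These works do not treat links generated by one correlated trajectory. To the author's knowledge, the transition seen in [1] has been neither proved nor located.

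This work removes the independence assumption, the truncation and the restriction to two dimensions. Section II defines the network. Section III gives its limit in a general landscape and shows that the transition always occurs. The quadratic well is solved in Section IV, and its high-dimensional behavior is studied in Section V. Section VI relates the results to fitness models, and Section VII concludes. All proofs are in the Appendix.

## II. CONFIGURATION SPACE NETWORKS

Let $U$ be a smooth potential on $\mathbb R^D$ with bounded Hessian, normalized so that $W=e^{-U}$ is a probability density. The stationary solution of

$$dX=-\nabla U(X)\,dt+\sqrt2\,d\mathsf B_t \tag{1}$$

is saved at intervals $\tau$, giving snapshots $X_0,\dots,X_N$. Let $G(x,y)$ be the transition density over a time $\tau$, and let $p(x,y)=W(x)G(x,y)$.

For a Lipschitz drift, $G$ is bounded above and below by Gaussians centered on the deterministic flow [11,12]. Hence $0<G\le G_*$ for a constant $G_*=G_*(\tau)$, and $W\le G_*$ by stationarity. The following standard facts are also used: $G$ is continuous in $(\tau,x,y)$, $p$ is symmetric, the chain is ergodic, and $G(x,\cdot)\to W$ in $L^1$ as $\tau\to\infty$.

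As in [1], space is divided into cubic cells of side $a$, and the visited cells are the nodes. Write $[x]$ for the cell containing $x$. The directed adjacency kernel $\hat A(x,y)$ equals 1 if $X_n\in[x]$ and $X_{n+1}\in[y]$ for some $n<N$, and 0 otherwise.

For any nonnegative kernel $A$ define

$$d_A(x)=\int A(x,y)\,dy,\qquad d^{\rm in}_A(x)=\int A(y,x)\,dy,$$

$$d^{(2)}_A(x)=\int A(x,y)\,d_A(y)\,dy,\qquad \Delta_A(x)=\iint A(x,y)A(y,u)A(u,x)\,dy\,du .$$

For $A=\hat A$, the out-degree, neighbor connectivity and clustering coefficient of the node $[x]$ are

$$k=\frac{d_A}{a^D},\qquad K_{nn}=\frac{d_A^{(2)}}{a^D d_A},\qquad C=\frac{\Delta_A}{d_A\,d_A^{\rm in}} . \tag{2}$$

The assortativity coefficient $q[A]$ [13] is the correlation coefficient of $d_A(x)$ and $d_A(y)$ when $(x,y)$ has density proportional to $A$. The mean link weight is $N$ divided by the number of links.

## III. ANALYTICAL APPROACH

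The number of relevant pairs of cells grows as $a^{-2D}$, so the depth of the sampling is measured by $Na^{2D}$.

**Theorem 1.** *Fix $\tau>0$, and let $a\to0$ with $Na^{2D}\to\lambda\in(0,\infty)$. Put*

$$H(x,y)=1-e^{-\lambda p(x,y)} . \tag{3}$$

*Then $d_{\hat A}$, $d^{\rm in}_{\hat A}$, $d^{(2)}_{\hat A}$ and $\Delta_{\hat A}$ converge in $L^1(\mathbb R^D)$, in probability, to the corresponding functions for $H$. Moreover $q[\hat A]\to q[H]$ in probability.*

The number of nodes with $a^Dk$ in an interval $(\kappa_1,\kappa_2)$, $\kappa_1>0$, is therefore asymptotic to $a^{-D}$ times the volume of $\{\kappa_1<d_H<\kappa_2\}$. This requires only that the volume be positive and that the two level sets have volume zero. The averages of $K_{nn}$ and $C$ over these nodes follow from Eq. (2) with $A=H$.

The mean link weight converges to $\bar w=\lambda/\iint H$. At each $\tau$ this increases strictly from 1 to $\infty$ with $\lambda$. It can thus replace $\lambda$ as the measure of sampling depth, and it can be read directly from the data.

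**Theorem 2.** *Fix $\bar w>1$, and for each $\tau$ choose $\lambda$ to give this mean link weight. Then $q[H]$ is continuous in $\tau$. It tends to 1 as $\tau\to0$ and to a strictly negative limit as $\tau\to\infty$.*

The transition observed in [1] thus occurs in every landscape of this class, whatever the number of its basins.

## IV. QUADRATIC WELL

Let $U=\frac12\sum_i\omega_ix_i^2+\text{const}$, and rescale $x_i\to\sqrt{\omega_i}\,x_i$. The cell volume becomes $v=a^D\prod_i\sqrt{\omega_i}$, and from now on $\lambda=\lim Nv^2$. Put

$$\alpha=D/2,\qquad \rho_i=e^{-\omega_i\tau},\qquad \sigma_i^2=1-\rho_i^2,\qquad R={\rm diag}(\rho_i),\qquad S={\rm diag}(\sigma_i).$$

The well is called isotropic if all $\omega_i=\omega$, and then $\rho=e^{-\omega\tau}$.

One step of the chain is $y=Rx+S\xi$, with $\xi$ a standard Gaussian vector. Hence

$$H=1-\exp\left(-ze^{-Q/2}\right),\qquad z=\frac{\lambda}{(2\pi)^D\det S},$$

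$$Q(x,y)=|x|^2+|\xi|^2=\sum_i\frac{x_i^2-2\rho_ix_iy_i+y_i^2}{\sigma_i^2}. \tag{4}$$

The solution involves one special function,

$$F_\alpha(u)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\left(1-e^{-ue^{-t}}\right)dt=\sum_{j\ge1}\frac{(-1)^{j+1}u^j}{j!\,j^\alpha}.$$

Set $k_0=(2\pi)^\alpha\det S/v$ and $k_*=zk_0$. The second quantity equals $Nv/(2\pi)^\alpha$ in the limit, and at fixed $N$ it does not depend on $\tau$.

**Theorem 3.** *The limit network of Theorem 1 has the following properties.*

*(a) The mean link weight is $\bar w=z/F_{2\alpha}(z)$, so fixing $\bar w$ is the same as fixing $z$. The degree is $k(x)=k_0F_\alpha(ze^{-|x|^2/2})$. For $0<k<k(0)$, the number of nodes of degree above $k$ is*

$$\frac{(2\pi)^\alpha}{v\,\Gamma(\alpha+1)}\left[\ln\frac{z}{F_\alpha^{-1}(k/k_0)}\right]^\alpha . \tag{5}$$

*(b) With $g_j=(-1)^{j+1}z^j/j!$, and $J_2(1)$ denoting the value at $\rho_1=\dots=\rho_D=1$,*

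$$q=\frac{J_0J_2(\rho)-J_1^2}{J_0J_2(1)-J_1^2},\qquad J_0=F_{2\alpha}(z),\qquad J_1=\sum_{j,l\ge1}\frac{g_jg_l}{[jl(j+l)]^\alpha}, \tag{6}$$

$$J_2(\rho)=\sum_{j,l,m\ge1}\frac{g_jg_lg_m}{(lm)^\alpha}\prod_{i=1}^D\left[(j+l)(j+m)-lm\rho_i^2\right]^{-1/2}.$$

*The series converge absolutely for every $z$.*

*(c) In an isotropic well with $0<\rho<1$, as $k/k_0\to0$,*

$$K_{nn}(k)\sim\frac{k_*}{(2-\rho^2)^\alpha}\left(\frac k{k_*}\right)^{\frac{\rho^2}{2-\rho^2}},\qquad C(k)\sim\frac{z}{(4-\rho^2)^\alpha}\left(\frac k{k_*}\right)^{\frac{2\rho^2}{(1+\rho)(2-\rho)}} . \tag{7}$$

At low degree, Eq. (5) gives $P(k)\propto k^{-1}[\ln(k_*/k)]^{D/2-1}$, which does not involve $\tau$. This accounts for the insensitivity of $P(k)$ to the saving time reported in [1]. It also shows that the apparent exponent exceeds 1 when $D>2$.

The other two quantities do depend on $\tau$. By Eq. (7), the low-degree plateau of $K_{nn}$ found in [1] is exact only at $\tau=\infty$. At finite $\tau$, both $K_{nn}$ and $C$ rise as powers of $k$, with exponents independent of $D$.

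A second natural limit keeps the cells fixed and lets the simulation run longer.

**Theorem 4.** *Fix $a$ and $\tau$, let $N\to\infty$, and put $L=\sqrt{2\ln N}$. For every $\varepsilon>0$, with probability tending to one,*

$$\mathbf 1[Q\le1-\varepsilon]\le\hat A(Lx,Ly)\le\mathbf 1[Q\le1+\varepsilon]\quad\text{for all }x,y. \tag{8}$$

*Consequently the degrees, neighbor connectivities, clustering coefficients and assortativity converge, after rescaling, to those of the kernel $\mathbf 1[Q<1]$. For this kernel:*

*(a) The fraction of nodes with $k>\kappa k_{\max}$ is $(1-\kappa^{1/\alpha})^\alpha$, for every $\tau$.*

*(b) $C(k)=1$ for all $k$ below a positive fraction of $k_{\max}$, whereas $C(k_{\max})<1$.*

*(c) If $D=2$ and $r=(\rho_1^2+\rho_2^2)/2$, then*

$$K_{nn}(k)=(1-r)\,k_{\max}+\frac{3r-1}{2}\,k,\qquad q=\frac{3r-1}{2}. \tag{9}$$

*In (c), $K_{nn}(k)$ is averaged over the nodes of degree $k$.*

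The coefficient (6) converges to that of $\mathbf 1[Q<1]$ as $z\to\infty$ (Appendix D). The long-run limit is therefore denoted by $z=\infty$.

Part (b) shows that in a long run the hubs are less clustered than the periphery at every saving time. This supports the conclusion of [1] that such a decay does not signal a hierarchy. It also shows that the decay does not require uncorrelated sampling.

The next theorem is the main result on the transition.

**Theorem 5.** *In every quadratic well, in every dimension, and for every fixed $z\in(0,\infty]$, the coefficient $q$ is strictly increasing in each $\rho_i\in(0,1)$. As $\tau$ grows from 0 to $\infty$, $q$ decreases strictly from 1 to a negative value. There is therefore exactly one critical saving time $\tau_c(z)$.*

For the isotropic two-dimensional well, Eq. (9) gives

$$q=\frac{3e^{-2\omega\tau}-1}{2},\qquad \tau_c(\infty)=\frac{\ln3}{2\omega}. \tag{10}$$

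The simulations of [1] have $\omega=1$ and $\tau=10^{-3}M$. In those units Eq. (10) gives $q\approx0.73$ at $M=100$, a zero at $M\approx549$, and $q\to-1/2$. The values reported there are $q\approx0.8$ for $M<100$ and $q<-0.3$ for large $M$. Those runs have finite $z$, so this is only a check of consistency.

## V. HIGH-DIMENSIONAL BASINS

Molecular basins have many degrees of freedom. The transition survives in this regime, but the way in which networks are compared becomes important.

**Theorem 6.** *Consider the isotropic well.*

*(a) As $D\to\infty$, $e^{-\omega\tau_c(\infty)}$ converges to the unique root $\rho\in(0,1)$ of*

$$\max_{0\le\delta\le1}(1-\delta^2)(1+\rho\delta)^2=\frac{1024}{729}. \tag{11}$$

*This gives $\omega\tau_c(\infty)\to0.319\ldots$*

*(b) Hold $\lambda=(2\pi)^D(2.94)^{D/2}$ fixed as $\tau$ varies. For all sufficiently large $D$, $q$ changes sign at least three times.*

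Part (b) shows that the uniqueness in Theorem 5 can fail if the number of snapshots is fixed instead of the mean link weight. At fixed $N$, a shorter saving time increases the correlation between snapshots, which favors assortativity. It also concentrates the transitions on fewer pairs of cells and so increases $z$. In high dimension either effect can dominate.

## VI. CONNECTION WITH FITNESS (HIDDEN VARIABLE) MODELS

At $\tau=\infty$, Eq. (3) is the Norros–Reittu kernel [7] with weights proportional to $W$. At finite $\tau$ it is a hidden variable kernel [6] in which the variable is the whole position. For the quadratic well, the long-run rule $Q<1$ can be written as

$$\sum_i\frac{x_i^2+y_i^2}{1+\rho_i}+\sum_i\frac{\rho_i}{1-\rho_i^2}(x_i-y_i)^2<1 .$$

The first sum is the threshold rule of the fitness model [5]. The second is a distance penalty, similar in spirit to that of geographical threshold graphs [17]. The saving time sets the balance between the two. For $D=2$ and $\tau=\infty$ the rule reduces to the half-graphon, which also appears as a limit in [10].

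## VII. CONCLUSIONS

Three results have been established. First, the CSN of a single correlated trajectory has an explicit limit at every saving time, in every landscape of the class considered. Second, at fixed mean link weight the assortative-to-disassortative transition always occurs, and in quadratic wells it is unique. For long runs in isotropic wells it lies at $\omega\tau=\frac12\ln3$ in two dimensions, and tends to $\omega\tau\approx0.319$ in high dimension. Third, at a fixed number of snapshots the transition can be re-entrant.

The results are asymptotic and concern overdamped dynamics on a spatial grid. They do not cover the secondary-structure and lattice networks of [1]. Uniqueness of the transition in non-quadratic landscapes remains open.

## APPENDIX

### A. Proof of Theorem 1

*Visits.* Let $V(x)$ be $a^D$ times the number of snapshots in $[x]$. Then $d_{\hat A},d^{\rm in}_{\hat A}\le V$. Given the past, a snapshot falls in a given cell with probability at most $G_*a^D$. The number of visits is thus dominated by a binomial variable, and for each $\theta>0$,

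$$\mathbb E\,e^{\theta V(x)}\le\exp\left[(N+1)G_*a^D\left(e^{\theta a^D}-1\right)\right]=O(1). \tag{A1}$$

Apply the same domination to the later visits of the cell $[X_n]$, and sum over $n$. With $b=2\lambda G_*$, Chernoff's bound gives

$$\mathbb P\left(\sup_xV(x)>b\right)\le(N+1)\,e^{-c\,a^{-D}}\to0 \tag{A2}$$

for some $c>0$.

Now fix $x$, and let $f_a(u)=a^{-D}\int_{[x]}G(u,y)\,dy$. Up to a term $O(a^D)$, $V(x)$ is the sum of $a^{2D}\sum_{n<N}f_a(X_n)$ and a martingale of variance at most $Na^{3D}G_*\to0$. By bounded convergence, $f_a\to G(\cdot,x)$ in $L^1(W)$. Stationarity then allows $f_a$ to be replaced by $G(\cdot,x)$, and the ergodic theorem gives $V(x)\to\lambda W(x)$ in probability.

*Links.* This step is a standard martingale form of Poisson approximation [14]. Fix distinct ordered pairs $(x_r,y_r)$, $r=1,\dots,m$. For small $a$ the sets $[x_r]\times[y_r]$ are disjoint.

Let $I_n$ indicate that $(X_n,X_{n+1})$ lies in their union, and let $h_n=\mathbb E[I_n\mid X_0,\dots,X_n]\le mG_*a^D$. Continuity of $G$ and the limit of $V$ give, in probability,

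$$\sum_{n<N}h_n\to\mu:=\lambda\sum_rp(x_r,y_r).$$

Hence $Z=\prod_{n<N}(1-h_n)^{-1}\to e^\mu$ in probability. Since $Z\le\exp[2G_*\sum_rV(x_r)]$ for small $a$, Eq. (A1) upgrades this to convergence in mean.

The product $\prod_n(1-I_n)/(1-h_n)$ is a martingale of mean one. Therefore $\mathbb E[Z\,\mathbf 1(\text{all }I_n=0)]=1$, and $\mathbb P(\text{all }I_n=0)\to e^{-\mu}$. The same holds for every subfamily of the pairs. By inclusion–exclusion, the variables $\hat A(x_r,y_r)$ converge jointly to independent Bernoulli variables with means $H(x_r,y_r)$.

*Integrals.* Restrict all variables in the four functions to a ball $\Lambda$. Expand the expected squared $L^2(\Lambda)$ distance between a function for $\hat A$ and the same function for $H$. Each term is an integral of a moment of $\hat A$ at pairs that are distinct almost everywhere. By the previous step and bounded convergence, the expected distance tends to zero.

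The expected mass of $\hat A$ outside $\Lambda\times\Lambda$ is at most $2\lambda\int_{\Lambda^c}W+o(1)$. On the event $\sup V\le b$, the $L^1$ error caused by the restriction is at most this mass times a constant depending on $b$. The same bound holds for $H$, because $H\le\lambda p$. Letting $\Lambda$ grow proves the $L^1$ convergence.

Finally, $q$ is a function of the six integrals

$$\int d,\quad\int d^2,\quad\int d^3,\quad\int d^{\rm in}d,\quad\int d^{\rm in}d^2,\quad\int d\,d^{(2)} . \tag{A3}$$

They converge by Eq. (A2) and the $L^1$ convergence. The limiting variance of the degree is positive, since $d_H$ is positive and integrable on $\mathbb R^D$ and so is not constant. ∎

### B. Proof of Theorem 2

Among kernels with a common bound on $d$ and $d^{\rm in}$, the integrals (A3) are Lipschitz in the $L^1$ norm of the kernel. Thus $q$ is continuous wherever the variances are positive. It is also unchanged when the kernel is multiplied by a constant.

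For a probability density $f$ on $\mathbb R^{2D}$, put $\nu=(1-e^{-\lambda f})/\lambda$. Its mass decreases continuously and strictly from 1 to 0 as $\lambda$ grows. Also, $\nu$ is a 1-Lipschitz function of $f$. So if $\lambda$ is chosen to make the mass $1/\bar w$, both $\lambda$ and $\nu\in L^1$ depend continuously on $f\in L^1$.

By Scheffé's lemma and the facts of Section II, $\tau\mapsto p$ is continuous in $L^1$ on $(0,\infty]$, with $p=W(x)W(y)$ at $\tau=\infty$. For $f=p$ one has $d_\nu\le W$. Hence $q$ is continuous on $(0,\infty]$.

*The sign at $\tau=\infty$.* This is the familiar effect of merging repeated links [8,9]. The degree is a strictly increasing function of $W(x)$. For $h<h'$, the ratio

$$\frac{1-e^{-\lambda h'\eta}}{1-e^{-\lambda h\eta}}$$

is strictly decreasing in $\eta$, because $u/(e^u-1)$ is strictly decreasing. The law of $\eta=W(y)$ for a neighbor $y$ of $x$ therefore decreases in likelihood ratio order as $W(x)$ grows. So $K_{nn}$ is a strictly decreasing function of the degree. The covariance of the degrees at the two ends of a link equals the covariance of $k(x)$ and $K_{nn}(x)$, which is then negative.

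*The limit $\tau\to0$.* Put $\tilde p(x,\xi)=\tau^{D/2}p(x,x+\sqrt\tau\,\xi)$. By Girsanov's theorem, the relative entropy of free diffusion started at $x$ with respect to Eq. (1), over a time $\tau$, is

$$\tfrac14\,\mathbb E\int_0^\tau|\nabla U(x+\sqrt2\,\mathsf B_s)|^2\,ds\to0 .$$

Pinsker's inequality and dominated convergence give $\tilde p\to W(x)g(\xi)$ in $L^1$, where $g$ is the centered Gaussian density with variance 2 in each coordinate.

Apply the continuity statement above to $f=\tilde p$, with parameter $\lambda\tau^{-D/2}$. This parameter converges to some $\zeta\in(0,\infty)$. The functions $d_\tau:=d_H/\lambda\le W$ converge in $L^1$ to

$$d_0(x)=\zeta^{-1}\int\left(1-e^{-\zeta W(x)g(\xi)}\right)d\xi ,$$

which is bounded, continuous, positive and integrable.

Each end of a random link has density at most $\bar w\sup W$, and $y-x\to0$ in probability. Replacing $d_\tau$ by $d_0$ then shows that $\mathbb E[d_\tau(x)-d_\tau(y)]^2\to0$, while the variance of $d_\tau(x)$ has a positive limit. Hence

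$$q=1-\frac{\mathbb E[d_\tau(x)-d_\tau(y)]^2}{2\,{\rm Var}\,d_\tau(x)}\to1 . \qquad ∎$$

### C. Proof of Theorem 3

(a) Substitute $y=Rx+S\xi$. Polar coordinates in $\xi$ give $k(x)$, and polar coordinates in $(x,\xi)$ give $\iint H=(2\pi)^D\det S\,F_{2\alpha}(z)$. The nodes of degree above $k$ fill a ball, whose volume divided by $v$ is Eq. (5).

(b) Put $\varphi(s)=1-\exp(-ze^{-s/2})$ and $f(s)=F_\alpha(ze^{-s/2})$. Define $J_0$, $J_1$ and $J_2$ as the integrals of

$$1,\qquad f(|x|^2),\qquad f(|x|^2)f(|Rx+S\xi|^2)$$

against the measure $(2\pi)^{-D}\varphi(|x|^2+|\xi|^2)\,dx\,d\xi$. Rotating each plane $(x_i,\xi_i)$ shows that $x$ and $y$ have the same law, independent of $R$. This gives the expression for $q$ in Eq. (6).

Expand $\varphi$ and $f$ in powers of $z$ and integrate term by term, using

$$\frac1{2\pi}\iint e^{-[j(x^2+\xi^2)+lx^2+m(\rho x+\sigma\xi)^2]/2}\,dx\,d\xi=\left[(j+l)(j+m)-lm\rho^2\right]^{-1/2}. \tag{A4}$$

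The right side is at most 1 for $j\ge1$, and $\sum|g_j|<\infty$. This justifies the expansion.

(c) As $|x|\to\infty$, $H(x,y)=\lambda p(x,y)[1+O(e^{-|x|^2/2})]$ uniformly in $y$, and $k\sim k_*e^{-|x|^2/2}$. Up to a factor tending to one, the neighbors of $x$ may therefore be replaced by independent Gaussian vectors $Y,Y'$ with mean $\rho x$ and variance $\sigma^2$ in each coordinate. Thus

$$K_{nn}\sim k_0\,\mathbb E F_\alpha\left(ze^{-|Y|^2/2}\right),\qquad C\sim\mathbb E\,H(Y,Y').$$

Both $F_\alpha(u)$ and $1-e^{-u}$ differ from $u$ by at most $u^2/2$. For $j=1,2$, Gaussian integration gives

$$\mathbb E\,e^{-j|Y|^2/2}=(1+j\sigma^2)^{-\alpha}\exp\left[-\frac{j\rho^2|x|^2}{2(1+j\sigma^2)}\right],$$

$$\mathbb E\,e^{-jQ(Y,Y')/2}=\left[(1+j)^2-j^2\rho^2\right]^{-\alpha}\exp\left[-\frac{j\rho^2|x|^2}{(1+\rho)(1+j(1-\rho))}\right].$$

The second line uses $Q(y,y')=|y+y'|^2/[2(1+\rho)]+|y-y'|^2/[2(1-\rho)]$. For $\rho>0$ the terms with $j=2$ decay strictly faster than those with $j=1$. The terms with $j=1$ give Eq. (7). ∎

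### D. Proof of Theorem 4

The function $\sqrt Q$ is a norm on $\mathbb R^{2D}$, so it varies by $O(1)$ over a pair of cells.

Each $Q(X_n,X_{n+1})$ has a $\chi^2$ law with $2D$ degrees of freedom. The probability that one of them exceeds $(1+\varepsilon/2)L^2$ is at most $N^{-\varepsilon/2+o(1)}$. This proves the upper bound in Eq. (8).

A pair of cells that meets $\{Q\le(1-\varepsilon)L^2\}$ has probability $\mu\ge N^{-1+\varepsilon/2}$ for large $N$. One step of the chain contracts mean-zero functions in $L^2(W)$ by the factor $\rho_{\max}=\max_i\rho_i$, as the Hermite expansion shows. The indicators of this transition at times $0$ and $n\ge1$ thus have covariance at most $\rho_{\max}^{\,n-1}\mu$.

The number of such transitions then has mean $N\mu$ and variance $O(N\mu)$. By Chebyshev's inequality the link is missing with probability $O(N^{-\varepsilon/2})$. There are $O(L^{2D})$ such pairs, which proves the lower bound.

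The four functions of Section II are monotone in the kernel. By Eq. (8) they converge uniformly, with bounded supports, and so do the integrals (A3).

For the kernel $\mathbf 1[Q<1]$, the nodes fill the unit ball. The neighbors of $x$ are the points

$$y=Rx+\sqrt{1-|x|^2}\;S\xi,\qquad|\xi|<1. \tag{A5}$$

(a) Equation (A5) gives $k/k_{\max}=(1-|x|^2)^\alpha$, and $|x|^{2\alpha}$ is uniform on $[0,1]$.

(b) As $|x|\to1$ the neighborhood shrinks to the point $Rx$, and

$$Q(Rx,Rx)=\sum_i\frac{2\rho_i^2x_i^2}{1+\rho_i}\le\max_i\frac{2\rho_i^2}{1+\rho_i}<1 .$$

All neighbors are therefore linked to each other when $|x|$ is close to 1. At $x=0$, the neighbors $S\xi$ and $S\xi'$ have $Q=|\xi|^2+|\xi'|^2-2\,\xi\cdot R\xi'$. This exceeds 1 on a set of positive measure.

(c) For $D=2$, put $\kappa=k/k_{\max}=1-|x|^2$. Averaging Eq. (A5) over $\xi$ and over the direction of $x$ gives

$$\mathbb E|y|^2=r(1-\kappa)+\tfrac12(1-r)\kappa .$$

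Since $K_{nn}/k_{\max}=1-\mathbb E|y|^2$, the first formula in Eq. (9) follows. The degrees at the two ends of a link have equal variance, so $q$ is the slope of this linear regression. ∎

For the limit $z\to\infty$, rescale $(x,\xi)$ by $\sqrt{2\ln z}$. Then $\varphi(s)$ becomes $1-\exp(-z^{1-s})$. This tends to $\mathbf 1[s<1]$ almost everywhere and is bounded by $\min(1,e^{1-s})$ for $z\ge e$. The kernels converge in $L^1$ with bounded degrees, so $q$ converges by Appendix B.

### E. Proof of Theorem 5

Use $\varphi$ and $f$ from Appendix C. For $z=\infty$ take $\varphi(s)=\mathbf 1[s<1]$ and $f(s)=(1-s)_+^\alpha$. In both cases only $J_2$ depends on $R$. The calculation below is a version of the differentiation identity used for elliptically contoured laws [15,16].

First let $z<\infty$, and put $\Psi(s)=\int_s^\infty\varphi$. Write $\rho_i=\cos\theta$, so that

$$y_i=x_i\cos\theta+\xi_i\sin\theta,\qquad\eta:=\partial_\theta y_i=-x_i\sin\theta+\xi_i\cos\theta .$$

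The map $(x_i,\xi_i)\mapsto(y_i,\eta)$ is a rotation. At fixed $y_i$ one has $\partial_\eta\Psi(Q)=-2\eta\varphi(Q)$ and $\partial_\eta x_i=-\sin\theta$. Integration by parts in $\eta$ gives

$$(2\pi)^D\,\partial_\theta J_2=\iint2\eta\,\varphi(Q)\,f(|x|^2)f'(|y|^2)\,y_i\,dx\,d\xi=-2\sin\theta\iint\Psi(Q)f'(|x|^2)f'(|y|^2)\,x_iy_i\,dx\,d\xi .$$

Changing variables from $\xi$ to $y$,

$$\frac{\partial J_2}{\partial\rho_i}=\frac{2}{(2\pi)^D\det S}\iint\Psi(Q(x,y))\,f'(|x|^2)f'(|y|^2)\,x_iy_i\,dx\,dy . \tag{A6}$$

Pair each point having $x_iy_i>0$ with its image under $y_i\to-y_i$. The reflection leaves $|y|$ unchanged and raises $Q$ by $4\rho_ix_iy_i/\sigma_i^2>0$. The product $f'f'$ is positive, and $\Psi$ is strictly decreasing wherever it is positive. Hence Eq. (A6) is strictly positive.

For $z=\infty$, note that $|x|^2,|y|^2\le Q<1$ on the support of $\varphi$. Apply the calculation to the function $(1+\varepsilon-s)^\alpha$, which is smooth on $[0,1]$, and integrate the result over an interval of $\rho_i$. On the support,

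$$\Psi(Q)=1-Q\le\sqrt{(1-|x|^2)(1-|y|^2)} .$$

Since $\alpha\ge1/2$, the integrand in Eq. (A6) is bounded uniformly in $\varepsilon\le1$. Letting $\varepsilon\to0$ gives the same conclusion.

The integral $J_2$ is continuous on $[0,1]^D$, so $q\to1$ as $\tau\to0$ by Eq. (6). At $R=0$ and finite $z$, Appendix B gives $q<0$. At $R=0$ and $z=\infty$, the neighbors of $x$ fill the centered ball of radius $\sqrt{1-|x|^2}$. Their mean degree then decreases strictly as the degree of $x$ increases, and again $q<0$. ∎

### F. Proof of Theorem 6

Put $x_\pm=(x\pm y)/\sqrt{2(1\pm\rho)}$. This is an orthogonal transformation of $(x,\xi)$, with $Q=|x_+|^2+|x_-|^2$. Write $|x_\pm|^2=Q(1\mp\delta)/2$, where $|\delta|\le1$. Then

$$\frac{|x|^2+|y|^2}{2}=\frac{Q(1-\rho\delta)}2,\qquad|x|^2-|y|^2=2\sigma\,x_+\cdot x_- . \tag{A7}$$

Given their lengths, $x_+$ and $x_-$ have independent uniform directions. The cosine of their angle thus tends to zero in probability as $D\to\infty$.

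(a) For $z=\infty$, a random link is a uniform point of the unit ball of $\mathbb R^{2D}$. Then $|x|^2$ has the law ${\rm Beta}(\alpha,\alpha+1)$, and Stirling's formula gives

$$\mathbb E(1-|x|^2)^\alpha=(16/27)^\alpha e^{o(\alpha)} .$$

The pair $(|x_+|^2,|x_-|^2)$ has a Dirichlet density equal to $e^{o(\alpha)}[Q^2(1-\delta^2)]^{\alpha-1}$. By Eq. (A7),

$$(1-|x|^2)(1-|y|^2)\le\left[1-\tfrac12Q(1-\rho\delta)\right]^2,$$

with equality when $x_+\perp x_-$. Laplace's method therefore gives

$$\lim_{D\to\infty}\left\{\mathbb E\,(1-|x|^2)^\alpha(1-|y|^2)^\alpha\right\}^{1/\alpha}=\max_{Q\le1,\ |\delta|\le1}Q^2(1-\delta^2)\left[1-\tfrac12Q(1-\rho\delta)\right]^2 .$$

The maximum is attained with $\delta\ge0$. For such $\delta$ the expression increases with $Q$, so $Q=1$. The maximum is thus one quarter of the left side of Eq. (11), and it is to be compared with $(16/27)^2$.

The left side of Eq. (11) increases strictly from 1 to $27/16$ as $\rho$ goes from 0 to 1. For large $D$, $q$ is therefore negative at any fixed $\rho$ below the root and positive at any fixed $\rho$ above it. Theorem 5 gives the convergence of the critical point.

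At the maximizing $\delta$ one has $\rho=\delta/(1-2\delta^2)$, and Eq. (11) becomes $(1-\delta^2)^3/(1-2\delta^2)^2=1024/729$. This gives $\delta^2\approx0.1957$ and $\rho^2\approx0.528$.

(b) Here $z=e^{\alpha\beta}$ with $e^\beta=2.94/(1-\rho^2)$. The sign of $q$ is that of $J_0J_2-J_1^2$.

Let $T_\alpha$ be a gamma variable of shape $\alpha$, and let $\psi(s)=(1-e^{-s})/s\le1$. Then $F_\alpha(u)/u=\mathbb E\,\psi(ue^{-T_\alpha})$. Since $T_\alpha/\alpha\to1$, this ratio tends to one uniformly for $\ln u\le(1-\varepsilon)\alpha$. Moreover,

$$J_1=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}F_\alpha(ze^{-t})^2\,dt=z^22^{-\alpha}\,\mathbb E\left[\frac{F_\alpha(ze^{-T_\alpha/2})}{ze^{-T_\alpha/2}}\right]^2 .$$

For $\beta<3/2$ it follows that $J_0\sim z$ and $J_1\sim z^22^{-\alpha}$, so

$$J_0J_2/J_1^2\sim4^\alpha z^{-3}J_2 . \tag{A8}$$

Four saving times are now examined, from the longest to the shortest.

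1. *As $\rho\to0$*, $q$ tends to a negative value, by Appendix B.

2. *At $\rho^2=1/8$*, $e^\beta=3.36$ and $\beta\approx1.21194$. Take $\delta=1/5$. Restrict $J_2$ to nearly orthogonal $x_\pm$ with $|x_\pm|^2/(2\alpha)$ in a short interval just below $\beta(1\mp\delta)/2$.

   On this region $\varphi\ge1-1/e$. By Eq. (A7), both $|x|^2/(2\alpha)$ and $|y|^2/(2\alpha)$ are close to $s=\beta(1-\rho\delta)/2$. Since $\beta-s\approx0.65<1$, each factor $f$ has exponential rate close to $\beta-s$. The volume of the region, divided by $(2\pi)^D$, has exponential rate close to $2+\ln[\beta^2(1-\delta^2)/4]$. Shrinking the region and using Eq. (A8),

   $$\liminf_{D\to\infty}\frac1\alpha\ln\frac{J_0J_2}{J_1^2}\ge2(1+\ln\beta-\beta)+\ln(1-\delta^2)+\rho\beta\delta .$$

   The three terms are $-0.0394$, $-0.0408$ and $0.0857$ to four decimals. Their sum exceeds $0.005$, so $q>0$ for large $D$.

3. *At $\rho^2=1/3$*, $e^\beta=4.41=2.1^2$ and $\beta<3/2$. Use $1-e^{-u}\le\sqrt u$ for $\varphi$ and $F_\alpha(u)\le u$ for $f$. Equation (A4) with $j=1/2$ and $l=m=1$ gives $J_2\le z^{5/2}(23/12)^{-\alpha}$. The right side of Eq. (A8) is then at most $(4/4.025)^\alpha\to0$. So $q<0$ for large $D$.

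4. *As $\rho\to1$* at fixed $D$ and $\lambda$, $z\to\infty$. Choose $\rho_0<1$ at which the long-run coefficient is positive. By Theorem 5, $q(\rho,z)\ge q(\rho_0,z)$ for $\rho\ge\rho_0$. By Appendix D, $q(\rho_0,z)\to q(\rho_0,\infty)>0$. So $q>0$ for $\rho$ close to 1.

The signs alternate, and $q$ is continuous in $\tau$. Hence there are at least three changes of sign. ∎
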